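\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\KV}{\mathrm{KV}}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{On Kawamata--Viehweg vanishing for real divisors on a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kawamata--Viehweg theorem controls the round-up of an ample divisor with real coefficients. We study its numerical analogue for matroids. Among sparse paving matroids the Fano plane is the only obstruction: the analogue holds on all contractions of $M$ exactly when $M$ has no Fano minor. On every sparse paving matroid it holds for divisors that stay ample after subtracting $\alpha/3$, and the constant $1/3$ is optimal. The proof uses an adjunction formula for Cheng's tangent class to reduce the statement, for any matroid, to finitely many inequalities. We also verify these inequalities when the matroid polytope can be subdivided into polytopes of matroids realizable over $\mathbb C$. For such matroids, and for sparse paving matroids with no Fano minor, we deduce Cheng's Kawamata--Viehweg conjecture in every rank for nef classes interior to the cone of boundary divisors. The conjecture in full remains open.
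\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a loopless matroid of rank $r$ on a finite set $E$. If $M$ is realized by a linear subspace $L$, its Chow ring $A^*(M)$ and its $K$-ring $K(M)$ are those of the wonderful compactification $W_L$. Much of this geometry survives without a realization. The Chow ring satisfies the K\"ahler package \cite{AHK}, the $K$-ring has an Euler characteristic $\chi$ \cite{LLPP}, and Cheng \cite{Che25} constructed a tangent class $T_M$ whose Todd class computes $\chi$. One would like to know whether the signs predicted by vanishing theorems survive too. For $\ell\in A^1(M)$, with associated line bundle class $[\mathcal L]$, put
\[
p_M(\ell)=(-1)^{r-1}\chi\big([\mathcal L]^{-1}\big).
\]

\begin{conjecture}[{\cite[Conjecture 5.16]{Che25}}]\label{conj}
If $\ell$ is combinatorially big and nef, then $p_M(\ell)\ge0$.
\end{conjecture}

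This holds for matroids realizable over $\mathbb C$. For classes pulled back from nef classes on the permutahedral variety it is a theorem of Eur, Fink, and Larson \cite{EFL}, extending \cite{EL}; see also \cite{Wan26a}. Cheng recently proved it in rank three \cite{Che26}.

The Kawamata--Viehweg theorem itself says more. It applies to the round-up of an ample divisor with fractional coefficients on a normal crossing boundary, and this is the form used in birational geometry \cite[Chapter 9]{Laz}. We study that form for matroids. A \emph{real divisor} $B$ assigns a real number $B(F)$ to each nonempty proper flat $F$. Its class is $[B]=\sum_F B(F)x_F$, and $\lceil B\rceil$ is obtained by rounding up each coefficient. We write $\alpha$ for the hyperplane class.

\begin{definition}
Let $\theta\ge 0$. The matroid $M$ satisfies $\KV(\theta)$ if $p_M(\lceil B\rceil)\ge0$ for every real divisor $B$ such that $[B]-\theta\alpha$ is combinatorially ample.
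\end{definition}

Thus $\KV(0)$ is the numerical Kawamata--Viehweg theorem with real coefficients, and $\KV(1)$ is the corresponding form of the weaker statement \cite[Conjecture 5.19]{Che25}. A computation of Cascini and Tanaka \cite{CT} shows that $\KV(0)$ fails for projective planes over finite fields. Our main result identifies the obstruction among sparse paving matroids, which conjecturally comprise almost all matroids \cite{MNWW}.

\begin{theorem}[Paving matroids]\label{thm:main}
Let $M$ be a loopless paving matroid of any rank.
\begin{enumerate}
\item \emph{The Fano plane is the only sparse paving obstruction.} Suppose $M$ is sparse paving. If $M$ has no Fano minor, then $M$ satisfies $\KV(0)$. If $M$ has a Fano minor, then some contraction of $M$ fails $\KV(0)$.
\item \emph{The optimal threshold.} If $M$ is sparse paving, then $M$ satisfies $\KV(1/3)$. The Fano matroid fails $\KV(\theta)$ for every $\theta<1/3$.
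\item \emph{All paving matroids.} $M$ satisfies $\KV(1)$.
\end{enumerate}
\end{theorem}

Part (1) applies to doubly exponentially many matroids, almost none of which are realizable over any field (Remark~\ref{rem:count}).

The proof rests on a reduction valid for all matroids. To a generic weight $m\in\mathbb R^E$ of total zero we attach an integer $h(M,m)$ (Definition~\ref{def:h}). For a complex arrangement it is a Hodge number of a unitary local system of rank one on the complement. An \emph{interval minor} of $M$ is a minor $(M|G)/F$ with $F\subsetneq G$ flats.

\begin{theorem}[Arbitrary matroids]\label{thm:general}
Let $M$ be a loopless matroid.
\begin{enumerate}
\item \emph{A finite criterion.} All interval minors of $M$ satisfy $\KV(0)$ if and only if the finitely many integers $h(N,m)$, for $N$ an interval minor of $M$, are nonnegative.
\item \emph{Subdivisions.} These conditions hold if the base polytope of $M$ has a subdivision into base polytopes of matroids realizable over $\mathbb C$.
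\end{enumerate}
\end{theorem}

Call a class \emph{strongly big} if it equals $\sum_Fc_Fx_F$ with all $c_F>0$, that is, if it is interior to the cone spanned by the $x_F$.

\begin{corollary}[Cases of Conjecture~\ref{conj}]\label{cor:main}
Let $M$ be sparse paving with no Fano minor, or let $M$ be as in Theorem~\ref{thm:general}(2). Then $p_M(\ell)\ge0$ for every nef and strongly big $\ell\in A^1(M)$.
\end{corollary}

The class $\ell$ need not be ample, and it need not extend to a nef class on the permutahedral variety. We do not settle Conjecture~\ref{conj}. Corollary~\ref{cor:main} restricts the matroid, and a big and nef class need not be strongly big \cite[Example 5.9]{Che25}. Nor do the failures in Theorem~\ref{thm:main} contradict the conjecture, since the round-ups in those examples are not nef.

Following a segment of real divisors and recording where the round-up jumps is a standard device in the theory of multiplier ideals. Its relation to unitary local systems is developed in \cite{EV,Bud}, and Budur and Saito \cite{BS} computed such Euler characteristics combinatorially for complex arrangements. The new points here are the use of this device without a variety, and the packing inequality (Proposition~\ref{prop:packing}) that takes the place of Hodge theory.

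\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects notation and the facts we quote. Section~\ref{sec:adj} proves adjunction for the tangent class. Section~\ref{sec:sweep} carries out the reduction and proves Theorem~\ref{thm:general}. Section~\ref{sec:packing}, which can be read on its own, proves the packing inequality. Section~\ref{sec:paving} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Preliminaries}\label{sec:prelim}

All matroids are loopless and of positive rank unless stated otherwise. We use the terminology of \cite{Ox}. The restriction to a flat $F$ is $M^F$, and the contraction is $M_F$. Sums over $F$ run over nonempty proper flats. For $m\in\mathbb R^E$ and $S\subseteq E$, we write $m(S)=\sum_{e\in S}m_e$.

\subsection{The Chow ring}

The ring $A^*(M)$ is generated by the classes $x_F$. The relations say that $x_Fx_G=0$ for incomparable $F,G$, and that $\alpha=\sum_{F\ni e}x_F$ does not depend on $e\in E$. Put $\beta=\sum_Fx_F-\alpha$. The degree map satisfies $\deg_M(\alpha^{r-1})=1$.

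For each nonempty proper flat $F$ there is a ring homomorphism $\varphi^F\colon A^*(M)\to A^*(M_F)\otimes A^*(M^F)$ \cite[Section 2.6]{BHM}. It sends $x_G$ to $1\otimes x_G$ if $G\subsetneq F$, to $x_{G\setminus F}\otimes1$ if $G\supsetneq F$, and to $0$ if $G$ is incomparable with $F$. Moreover,
\begin{equation}\label{eq:pullback}
\varphi^F(x_F)=-\beta\otimes1-1\otimes\alpha,\qquad
\varphi^F(\alpha)=\alpha\otimes1,\qquad
\deg_M(x_Ff)=(\deg\otimes\deg)\,\varphi^F(f).
\end{equation}
For $\ell$ of degree one, we write $\varphi^F(\ell)=\ell_F\otimes1+1\otimes\ell^F$.

\subsection{Euler characteristics and the tangent class}

Put $s_k=\sum_{\rk F=k}x_F$ for $1\le k<r$, and put $\gamma_k=\alpha-s_k-\dots-s_{r-1}$ for $1\le k\le r$. Then $\gamma_r=\alpha$ and $\gamma_1=-\beta$.

\begin{theorem}[{\cite[Theorem 3.4 and Corollary 3.20]{Che25}}]\label{thm:HRR}
We have
\[
c(T_M)=\prod_{k=1}^{r-1}(1+s_k)\prod_{k=1}^{r}(1+\gamma_k),
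\qquad
p_M(\ell)=(-1)^{r-1}\deg_M\big(e^{-\ell}\td(T_M)\big).
\]
\end{theorem}

We need two facts from \cite{LLPP}. First, the definition of $\chi$ gives
\begin{equation}\label{eq:alpha}
p_M(a\alpha)=(-1)^{r-1}\deg_M\big((1-\alpha)^{a-1}\big)=\binom{a-1}{r-1}\qquad(a\ge1).
\end{equation}
Second, fix integers $c_S$ for $\varnothing\subsetneq S\subsetneq E$. Then $M\mapsto p_M(\sum_Fc_Fx_F)$ is valuative on loopless matroids of rank $r$ on $E$ \cite[Lemma 6.4]{LLPP}. That is, it respects linear relations among indicator functions of base polytopes.

\subsection{Real divisors}

For $m\in\mathbb R^E$, let $\dv(m)$ be the real divisor $F\mapsto m(F)$. Its class is $m(E)\alpha$. By the presentation of $A^1(M)$, every real divisor of class $\theta\alpha$ is $\dv(m)$ for some $m$ with $m(E)=\theta$. For an integral divisor $D$ we abbreviate $p_M([D])$ to $p_M(D)$.

A class $\ell\in A^1(M)_{\mathbb R}$ is (combinatorially) \emph{ample} if, for every flag of nonempty proper flats, including the empty flag, $\ell$ is represented by a real divisor that vanishes on the flag and is positive on every other flat that can be inserted into it. Replacing ``positive'' by ``nonnegative'' defines \emph{nef}. The ample classes form a nonempty open convex cone, which is the interior of the nef cone \cite[Section 4]{AHK}. In rank one the only class is $0$; it is ample, and $p_M(0)=1$.

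If $B(F)=0$, then $B$ restricts to real divisors $B^F$ on $M^F$ and $B_F$ on $M_F$, given by $B^F(G)=B(G)$ and $B_F(G\setminus F)=B(G)$. Their classes are $[B]^F$ and $[B]_F$. Restriction commutes with rounding up.

\begin{lemma}\label{lem:ample}
If $\ell$ is ample, then so are $\ell^F$ and $\ell_F$.
\end{lemma}

\begin{proof}
A flag in $M^F$ or in $M_F$ gives, together with $F$, a flag in $M$. Choose a representative of $\ell$ for this flag and restrict it.
\end{proof}

\section{Adjunction for the tangent class}\label{sec:adj}

In this section we show that $T_M$ restricts to a boundary divisor as a tangent bundle would. This gives a substitute for the exact sequence of a divisor.

\begin{lemma}[Adjunction]\label{lem:adjunction}
For every nonempty proper flat $F$,
\[
\varphi^F\big(c(T_M)\big)=\big(c(T_{M_F})\otimes c(T_{M^F})\big)\cdot\big(1+\varphi^F(x_F)\big).
\]
\end{lemma}

\begin{proof}
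Let $\rho=\rk F$. The map $\varphi^F$ sends $s_k$ to $s_{k-\rho}\otimes1$ for $k>\rho$, to $\varphi^F(x_F)$ for $k=\rho$, and to $1\otimes s_k$ for $k<\rho$. Hence $\varphi^F(\gamma_k)=\gamma_{k-\rho}\otimes1$ for $k>\rho$. In particular $\varphi^F(\gamma_{\rho+1})=-\beta\otimes1$. By \eqref{eq:pullback},
\[
\varphi^F(\gamma_\rho)=\varphi^F(\gamma_{\rho+1}-s_\rho)=1\otimes\alpha.
\]
It follows that $\varphi^F(\gamma_k)=1\otimes\gamma_k$ for $k\le\rho$. Now apply Theorem~\ref{thm:HRR} to $M$, $M_F$, and $M^F$.
\end{proof}

\begin{proposition}[Wall-crossing]\label{prop:wall}
For every $\ell\in A^1(M)$ and every nonempty proper flat $F$,
\[
p_M(\ell+x_F)-p_M(\ell)=p_{M^F}(\ell^F)\,p_{M_F}(\ell_F).
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:HRR}, the left side is
\[
(-1)^{r-2}\deg_M\Big(x_F\cdot e^{-\ell}\cdot\frac{1-e^{-x_F}}{x_F}\,\td(T_M)\Big).
\]
The Todd class is a multiplicative function of the total Chern class. So Lemma~\ref{lem:adjunction} gives
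\[
\varphi^F\Big(\frac{1-e^{-x_F}}{x_F}\,\td(T_M)\Big)=\td(T_{M_F})\otimes\td(T_{M^F}).
\]
Apply the degree formula in \eqref{eq:pullback}. The signs agree because $(\rk M^F-1)+(\rk M_F-1)=r-2$.
\end{proof}

\section{Reduction to Hodge numbers}\label{sec:sweep}

We now connect a given real divisor to one of class $\theta\alpha$ by a segment, and apply Proposition~\ref{prop:wall} each time the round-up changes. Ampleness is used twice: it makes every coefficient move in the same direction, and it is inherited by the divisors that appear on the walls.

\subsection{The criterion}

\begin{definition}\label{def:h}
A weight $m\in\mathbb R^E$ is \emph{generic} if $m(S)\notin\mathbb Z$ for all $\varnothing\subsetneq S\subsetneq E$. For such $m$, put
\[
h(M,m)=p_M\big(\lceil\dv(m)\rceil\big).
\]
When $m(E)=0$, we call $h(M,m)$ a \emph{Hodge number} of $M$.
\end{definition}

Suppose that $r\ge2$, that $m$ is generic, and that $m(E)=\theta\ge0$. Put
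\begin{equation}\label{eq:mu}
\mu_e=\lceil m_e\rceil-m_e\in(0,1),\qquad a=\sum_{e\in E}\lceil m_e\rceil=\mu(E)+\theta\ge1.
\end{equation}
Since $\lceil m(F)\rceil=\sum_{e\in F}\lceil m_e\rceil-\lfloor\mu(F)\rfloor$, we have
\begin{equation}\label{eq:hclass}
h(M,m)=p_M\Big(a\alpha-\sum_F\lfloor\mu(F)\rfloor x_F\Big).
\end{equation}
For fixed $M$ and $\theta$, only finitely many classes occur on the right.

\begin{proposition}\label{prop:sweep}
Let $r\ge2$, and let $B$ be a real divisor with $[B]-\theta\alpha$ ample. There is a generic weight $m$ with $m(E)=\theta$ and a finite expression
\[
p_M(\lceil B\rceil)=h(M,m)+\sum_i p_{M^{F_i}}(\lceil B_i'\rceil)\,p_{M_{F_i}}(\lceil B_i''\rceil),
\]
where each $F_i$ is a nonempty proper flat, $[B_i']$ is ample on $M^{F_i}$, and $[B_i'']-\theta\alpha$ is ample on $M_{F_i}$.
\end{proposition}

\begin{proof}
Decreasing the coefficients of $B$ slightly changes neither $\lceil B\rceil$ nor the hypothesis. So we may assume that no $B(F)$ is an integer. Ampleness for the empty flag gives $m$ with $m(E)=\theta$ and $m(F)<B(F)$ for all $F$. These inequalities are open, so we may take $m$ generic. Put
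\[
B_t=(1-t)\dv(m)+tB,\qquad 0\le t\le1.
\]
Every coefficient of $B_t$ is strictly increasing in $t$. The class $[B_t]-\theta\alpha=t([B]-\theta\alpha)$ is ample for $t>0$.

The coefficient $B_t(F)$ equals the integer $k$ at time $(k-m(F))/(B(F)-m(F))$. The numerator is nonzero, and the denominator involves only one coefficient of $B$. After a further small perturbation of $B$, we may therefore assume that at each time $t\in[0,1]$ at most one coefficient of $B_t$ is an integer.

Suppose $B_t(F)\in\mathbb Z$, so that $0<t<1$. Just before time $t$ the round-up is $\lceil B_t\rceil$, and just after time $t$ its coefficient at $F$ is larger by one. Choose $z\in\mathbb Z^E$ with $z(E)=0$ and $z(F)=B_t(F)$, and put $C=B_t-\dv(z)$. Then $C(F)=0$, the divisor $C$ has the same class as $B_t$, and $\lceil C\rceil$ has the same class as $\lceil B_t\rceil$. By Proposition~\ref{prop:wall}, the value of $p_M$ jumps at time $t$ by
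\[
p_{M^F}(\lceil C^F\rceil)\,p_{M_F}(\lceil C_F\rceil).
\]
Since $\varphi^F(\alpha)=\alpha\otimes1$, Lemma~\ref{lem:ample} shows that $[C^F]$ and $[C_F]-\theta\alpha$ are ample. Summing the jumps proves the formula.
\end{proof}

\begin{corollary}\label{cor:step}
Let $r\ge2$ and $\theta\ge0$. Consider the condition
\begin{equation}\label{eq:H}
h(M,m)\ge0\quad\text{for every generic $m$ with $m(E)=\theta$.}
\end{equation}
\begin{enumerate}
\item If $M$ satisfies $\KV(\theta)$, then \eqref{eq:H} holds.
\item Suppose that \eqref{eq:H} holds. If $M^F$ satisfies $\KV(0)$ and $M_F$ satisfies $\KV(\theta)$ for every nonempty proper flat $F$, then $M$ satisfies $\KV(\theta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $A$ be a real divisor with ample class. For small $\epsilon>0$, the divisor $\dv(m)+\epsilon A$ has the same round-up as $\dv(m)$. Part (2) follows from Proposition~\ref{prop:sweep}.
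\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(1)]
An interval minor of an interval minor of $M$ is an interval minor of $M$. Both conditions hold in rank one. Apply Corollary~\ref{cor:step} with $\theta=0$ and induct on the rank.
\end{proof}

\subsection{Subdivisions}

Nefness depends on the lattice of flats, so it does not pass between the cells of a matroid subdivision. A weight, on the other hand, makes sense on all the cells at once.

\begin{lemma}\label{lem:complex}
Let $M$ be realizable over $\mathbb C$, and let $m$ be generic with $m(E)=0$. Then $h(M,m)\ge0$, with equality if $M$ is disconnected.
\end{lemma}

\begin{proof}
We may assume that $d=r-1\ge1$ and that $m$ is rational. Let $W$ be the wonderful compactification of a realization. Let $D=\sum D_F$ be its boundary, and let $U=W\setminus D$, which is affine. Put $\mathcal L=\mathcal O(\sum\lceil m(F)\rceil D_F)$. If $N$ is a common denominator of $m$, then $\mathcal L^N\cong\mathcal O(\sum\nu_FD_F)$, where $\nu_F=N(\lceil m(F)\rceil-m(F))$ satisfies $0<\nu_F<N$.

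Under these hypotheses, the vanishing theorem of Esnault and Viehweg \cite[Theorem 6.2]{EV} states that
\[
H^j\big(W,\Omega^i_W(\log D)\otimes\mathcal L^{-1}\big)=0\qquad\text{for }i+j\ne d.
\]
Hence $h(M,m)=h^d(W,\mathcal L^{-1})\ge0$. The logarithmic de Rham complex of $\mathcal L^{-1}$ computes the cohomology of a local system of rank one on $U$, so
\[
\sum_{i+j=d}h^j\big(W,\Omega^i_W(\log D)\otimes\mathcal L^{-1}\big)=(-1)^d\chi_{\mathrm{top}}(U).
\]
If $M$ is disconnected, then $U$ has $\mathbb C^*$ as a factor. The right side then vanishes, and so does every summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
The base polytope of an interval minor is a translate of a face of the base polytope $P_M$. Faces of base polytopes correspond to direct sums of minors. So the hypothesis passes to interval minors, and it suffices to show that the Hodge numbers of $M$ are nonnegative.

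Let $P_N$ run over the cells of the subdivision that are not contained in the boundary of $P_M$. Each such $N$ is loopless and realizable over $\mathbb C$. By \cite[Theorem 3.5]{AFR},
\[
1_{P_M}=\sum_N(-1)^{\dim P_M-\dim P_N}\,1_{P_N}.
\]
If $\dim P_N<|E|-1$, then $N$ is disconnected. Valuativity and Lemma~\ref{lem:complex} give
\[
h(M,m)=\sum_{\dim P_N=|E|-1}h(N,m)\ge0.\qedhere
\]
\end{proof}

\begin{example}
Relaxing a circuit-hyperplane attaches to $P_M$ the base polytope of a graphic matroid, namely a cycle with one edge replaced by a parallel class. Hence Theorem~\ref{thm:general}(2) applies to any matroid obtained from a matroid realizable over $\mathbb C$ by relaxing some of its circuit-hyperplanes. The V\'amos and non-Pappus matroids are examples.
\end{example}

\section{A packing inequality}\label{sec:packing}

This section is purely combinatorial. For $r\ge1$, an \emph{$r$-packing} on a set $V$ of size $n$ is a family $\cH$ of $r$-subsets, called \emph{blocks}, such that each $(r-1)$-subset lies in at most one block. It is \emph{Fano-free} if there is no $(r-3)$-set $T$ contained in seven blocks $H$ for which the sets $H\setminus T$ are the lines of a Fano plane. Put
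\[
\tau(\cH)=\max\{x(V):x\in[0,1]^V,\ x(H)\le1\text{ for all }H\in\cH\}.
\]

If some set of $s$ points meets every block at most once, then counting $(r-1)$-subsets of its complement gives $|\cH|\le\binom{n-s}{r-1}$. The next result draws the same conclusion from a fractional solution whose value merely rounds up to $s$.

\begin{proposition}\label{prop:packing}
Let $\cH$ be an $r$-packing on $n$ points, and let $s$ be an integer. Suppose that either
\begin{enumerate}
\item[(a)] $\cH$ is Fano-free and $\tau(\cH)>s-1$, or
\item[(b)] $\tau(\cH)>s-\tfrac23$.
\end{enumerate}
Then $s\le n$ and $|\cH|\le\binom{n-s}{r-1}$.
\end{proposition}

We first treat the case that corresponds to the constant solution $x=1/r$.

\begin{lemma}\label{lem:regular}
Let $n\ge r\ge2$ and $s=\lceil n/r\rceil$. Every $r$-packing $\cH$ on $n$ points satisfies $|\cH|\le\binom{n-s}{r-1}$, unless $(r,n)=(3,7)$ and $\cH$ is the Fano plane.
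\end{lemma}

\begin{proof}
If $s=1$, then $n=r$ and $|\cH|\le1$. If $r=2$, then $\cH$ is a matching and $|\cH|\le\lfloor n/2\rfloor=n-s$. Assume from now on that $s\ge2$ and $r\ge3$. An $(r-1)$-set lies in at most one block, and an $(r+1)$-set contains at most one block. This gives the Johnson bounds \cite{Joh}
\begin{equation}\label{eq:johnson}
|\cH|\le\frac1r\binom n{r-1},\qquad|\cH|\le\frac1{r+1}\binom nr.
\end{equation}

Suppose $s=2$, so that $r+1\le n\le2r$. We have $\binom{n-2}{r-1}=\frac{r(n-r)}{n(n-1)}\binom nr$. The second bound in \eqref{eq:johnson} suffices, because
\[
r(r+1)(n-r)-n(n-1)=(n-r-1)(r^2-n)\ge0.
\]

Suppose $s\ge3$, so that $n\ge n_s:=(s-1)r+1$. The first bound in \eqref{eq:johnson} suffices whenever $R(n,s)\le r$, where
\[
R(n,s)=\frac{\binom n{r-1}}{\binom{n-s}{r-1}}=\prod_{i=0}^{r-2}\Big(1+\frac s{n-s-i}\Big).
\]
This is decreasing in $n$. Moreover $R(n_s,s)$ is decreasing in $s$, since
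\[
\frac s{n_s-s-i}=\frac1{(r-1)-(r-1+i)/s}.
\]
For $r\ge5$ we are done, because
\[
R(2r+1,3)=\frac{2(4r^2-1)}{(r+1)(r+2)}\le r
\quad\Longleftrightarrow\quad r^3-5r^2+2r+2\ge0.
\]

For $r=4$, we have $R(13,4)=286/84<4$ and $R(10,3)=120/35<4$. This leaves only $n=9$. There each pair lies in at most three blocks, so $6|\cH|\le3\binom92$. Hence $|\cH|\le18<\binom63$.

For $r=3$, we have $R(10,4)=3$ and $R(8,3)=28/10<3$. This leaves only $n=7$. There $|\cH|\le7$, with equality only for the Fano plane. In every other case $|\cH|\le6=\binom42$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:packing}]
Since $s-1<\tau(\cH)\le n$, we have $s\le n$. The bound is clear if $\cH$ is empty or $r=1$. Otherwise we induct on $n$.

If some point lies in no block, delete it. This lowers both $n$ and $\tau(\cH)$ by one, and the inductive hypothesis with $s-1$ gives the bound. So assume that every point lies in a block. The constraints $x_e\le1$ are then redundant. Let $x$ be an optimal solution.

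\medskip\noindent\textbf{Case 1: $x_e=0$ for some $e$.}
On $V\setminus e$, consider the $r$-packing and the $(r-1)$-packing
\[
\cH'=\{H\in\cH:e\notin H\},\qquad\cH''=\{H\setminus e:e\in H\in\cH\}.
\]
The restriction of $x$ is feasible for both, so $\tau(\cH')\ge\tau(\cH)$ and $\tau(\cH'')\ge\tau(\cH)$. Both are Fano-free if $\cH$ is. By induction, $s\le n-1$ and
\[
|\cH|=|\cH'|+|\cH''|\le\binom{n-1-s}{r-1}+\binom{n-1-s}{r-2}=\binom{n-s}{r-1}.
\]

\noindent\textbf{Case 2: $x_e>0$ for all $e$.}
Let $(y_H)_{H\in\cH}$ be an optimal solution of the dual linear program. By complementary slackness, $\sum_{H\ni e}y_H=1$ for every $e$. Summing over $e$ gives $\tau(\cH)=\sum_Hy_H=n/r$. Hence $s\le\lceil n/r\rceil$, and Lemma~\ref{lem:regular} gives the bound unless $\cH$ is the Fano plane. In that case hypothesis (b) must be the one that holds. Then $7/3>s-2/3$, so $s\le2$ and $\binom{7-s}2\ge10>7$.
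\end{proof}

\section{Paving matroids}\label{sec:paving}

In this section we compute $h(M,m)$ for paving matroids and combine the two previous sections. A matroid of rank $r$ is \emph{paving} if all sets of size $r-1$ are independent. It is \emph{sparse paving} if every $r$-subset is a basis or a circuit-hyperplane. Both classes are closed under minors, and the restriction of a paving matroid to a proper flat is uniform.

The circuit-hyperplanes of a sparse paving matroid $M$ form an $r$-packing, and all other hyperplanes have $r-1$ elements. Any minor of rank three can be written as $(M/T)|S$ with $T$ independent of size $r-3$. So this packing is Fano-free exactly when $M$ has no Fano minor.

\subsection{The numbers \texorpdfstring{$h(M,m)$}{h(M,m)}}

\begin{lemma}\label{lem:formula}
Let $M$ be paving of rank $r\ge2$. Let $m$ be generic with $m(E)\ge0$, and define $\mu$ and $a$ by \eqref{eq:mu}. Then
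\[
h(M,m)=\binom{a-1}{r-1}-\sum_{\rk H=r-1}\binom{\lfloor\mu(H)\rfloor}{r-1},
\]
where the sum is over the hyperplanes of $M$.
\end{lemma}

\begin{proof}
Start from $a\alpha$, and reach the class in \eqref{eq:hclass} by subtracting the $x_F$ one at a time, in order of decreasing rank. Let $\ell$ be the class obtained just after $x_F$ is subtracted for the $j$-th time. No flat below $F$ has been used yet, so $\ell^F=j\alpha$ by \eqref{eq:pullback}. By Proposition~\ref{prop:wall} and \eqref{eq:alpha}, this step lowers $p_M$ by
\[
\binom{j-1}{\rk F-1}\,p_{M_F}(\ell_F).
\]
If $\rk F\le r-2$, then $F$ is independent. Hence $j\le\mu(F)<\rk F$, and the binomial coefficient vanishes. If $F$ is a hyperplane, then $p_{M_F}(\ell_F)=1$, and $\sum_{j=1}^b\binom{j-1}{r-2}=\binom b{r-1}$.
\end{proof}

\begin{proposition}\label{prop:base}
Let $M$ have rank $r\ge2$. Condition \eqref{eq:H} holds in each of the following cases:
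\begin{enumerate}
\item $M$ is sparse paving with no Fano minor, and $\theta=0$;
\item $M$ is sparse paving, and $\theta=1/3$;
\item $M$ is paving, and $\theta=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $M$ is sparse paving, and put $n=|E|$. Let $\cH$ be the family of circuit-hyperplanes $H$ with $\mu(H)>r-1$. Since $0<\mu_e<1$ and no $\mu(H)$ is an integer, Lemma~\ref{lem:formula} reads
\begin{equation}\label{eq:sparse}
h(M,m)=\binom{a-1}{r-1}-|\cH|.
\end{equation}
Put $x_e=1-\mu_e$. Then $0<x_e<1$ for all $e$, and $x(H)<1$ for all $H\in\cH$. So $(1+\epsilon)x$ is feasible for small $\epsilon>0$, and
\[
\tau(\cH)>x(E)=n-a+\theta.
\]
Apply Proposition~\ref{prop:packing} with $s=n-a+1$, using (a) in case (1) and (b) in case (2). It gives $|\cH|\le\binom{a-1}{r-1}$.

In case (3), $\mu(E)=a-1$ is an integer. So $\mu$ lies in a hypersimplex, and there is a random $(a-1)$-subset $J\subseteq E$ with $\Pr(e\in J)=\mu_e$. Each $(r-1)$-subset of $J$ lies in exactly one hyperplane. The piecewise linear extension of $k\mapsto\binom k{r-1}$ to $[0,\infty)$ is convex and nondecreasing. Jensen's inequality therefore gives
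\[
\sum_H\binom{\lfloor\mu(H)\rfloor}{r-1}\le\mathbb E\sum_H\binom{|J\cap H|}{r-1}=\binom{a-1}{r-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove the three positive statements, each by induction on the rank. All hold in rank one. If $M$ is sparse paving with no Fano minor, then so are $M^F$ and $M_F$. Corollary~\ref{cor:step}(2) and Proposition~\ref{prop:base}(1) give $\KV(0)$.

In particular, uniform matroids satisfy $\KV(0)$. So if $M$ is paving, then $M^F$ satisfies $\KV(0)$ for every nonempty proper flat $F$. The same induction, with parts (2) and (3) of Proposition~\ref{prop:base}, gives $\KV(1/3)$ for sparse paving matroids and $\KV(1)$ for paving matroids.

For the negative statements, let $M$ be sparse paving with a Fano minor $(M/T)|S$, where $|T|=r-3$. The set $T$ is a flat, and $N=M/T$ is sparse paving of rank three. Let $0\le\theta<1/3$, so that $2/3<(5-\theta)/7<1$. Choose $\mu\in(0,1)^{E\setminus T}$ of total $5-\theta$, close to $(5-\theta)/7$ on $S$ and close to $0$ elsewhere, with no nonempty proper subset sum an integer. Put $m=z-\mu$, where $z$ is an integer vector of total $5$. Then $m$ is generic of total $\theta$, and $a=5$. All seven lines in $S$ have $\mu(H)>2$, so \eqref{eq:sparse} gives
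\[
h(N,m)\le\binom42-7=-1.
\]
By Corollary~\ref{cor:step}(1), $N$ fails $\KV(\theta)$. This proves the remaining assertions in (1) and (2).
\end{proof}

\begin{example}
Part (1) of Theorem~\ref{thm:main} does not extend to all paving matroids. Let $M$ be a projective plane of order $q$. Take $\theta=0$ and $a=q^2+1$, with $\mu$ close to the constant $a/(q^2+q+1)$. Every line has $\lfloor\mu(H)\rfloor=q$, so
\[
h(M,m)=\binom{q^2}2-(q^2+q+1)\binom q2=-\binom q2.
\]
For the plane over $\mathbb F_q$ this is the computation of \cite{CT}. For odd $q$, that plane has no Fano minor.
\end{example}

\begin{remark}\label{rem:count}
The class in Theorem~\ref{thm:main}(1) is large. Following Graham and Sloane \cite{GS}, take $E=\mathbb Z/n$ and $r=\lfloor n/2\rfloor$, and consider the $r$-subsets with a prescribed sum. They form an $r$-packing, which has at least $\frac1n\binom nr$ blocks for some choice of the sum. It is Fano-free. Indeed, if seven residues $v$ had equal sums along all lines of a Fano plane, then adding the three lines through $v$ would show that $2v$ is the same for all seven. This is impossible in a cyclic group.

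Every subfamily is the set of circuit-hyperplanes of a sparse paving matroid. So at least $2^{\frac1n\binom nr}$ matroids on $n$ elements satisfy $\KV(0)$. For comparison, there are at most $2^{(2+o(1))\frac1n\binom nr}$ matroids in all \cite{BPP}, and for $n\ge12$ at most $2^{n^3/4}$ of them are realizable over some field \cite{Nel}.
\end{remark}

\subsection{Big and nef classes}

We finish by returning to integral classes.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In both cases $M$ satisfies $\KV(0)$. Let $D$ be an integral divisor of class $\ell$, and let $C$ be a real divisor of class $\ell$ with positive coefficients. Choose a real divisor $A$ with ample class, small enough that $C-A$ has positive coefficients. For small $\epsilon>0$, the divisor $B=D-\epsilon(C-A)$ satisfies $\lceil B\rceil=D$. Its class $(1-\epsilon)\ell+\epsilon[A]$ is ample. Hence $p_M(\ell)\ge0$.
\end{proof}

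\begin{remark}
The last proof is the usual application of Kodaira's lemma, and strong bigness is what keeps the effective part on the boundary. For a general big and nef class on $W_L$, the effective part may have to meet the arrangement complement, and the matroid does not record such divisors. Wang \cite[Section 1.6]{Wan26b} meets the same difficulty in a topological version of the problem.
\end{remark}

The failure in Theorem~\ref{thm:main}(1) is exhibited on a contraction of rank three. In higher rank, the negative terms it contributes to Proposition~\ref{prop:sweep} might always be outweighed by the others.

\begin{question}
Does every sparse paving matroid of rank at least four satisfy $\KV(0)$?
\end{question}

\end{document}
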